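# Energy dependence of the ridge at fixed multiplicity in proton-proton collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the energy dependence of the ridge in the color glass condensate for events selected on their actual number of tracks, with fluctuations of the impact parameter, the color charges and both saturation scales included. Given geometric scaling, the energy derivative of any observable at fixed multiplicity is controlled by a single variance. We express this variance through the multiplicity distribution at one energy. For smooth protons we prove a bound on it that vanishes as that distribution steepens, and we show that the rate cannot be improved. We also project the Bose enhancement glasma graphs exactly onto fixed multiplicity. In the negative binomial approximation their ridge yield is exactly linear in the multiplicity. For sharply peaked gluon distributions, their anisotropy follows the power distribution usually attributed to hydrodynamic response.

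---

High multiplicity proton-proton (p+p) collisions at the LHC show a near side azimuthal correlation that extends over several units of rapidity [1]. At a given track multiplicity $N$, the strength of this "ridge" changes little with the collision energy $\sqrt s$ [2,3]. Its yield grows roughly linearly with $N$ [3]. A theory of the ridge should explain both regularities and say how accurately they hold.

Dusling, Tribedy and Venugopalan (DTV) [4] explained the energy independence with the glasma graphs [5] of the color glass condensate (CGC). If the multiplicity and the yield are both functions of one saturation scale $Q_S$, then fixing the former fixes the latter. Their calculation tunes $Q_S$ in inclusive cross sections and does not select events. As they pointed out, a real selection also biases the impact parameter and the color charges, so $N$ does not determine $Q_S$. They considered a treatment of all these fluctuations to be out of reach. CMS later found that the predicted yield rises too quickly at the largest $N$ [3].

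These fluctuations have since been simulated numerically [6–8], and Ref. [8] gave a rescaling argument that the even harmonics do not depend on $N$. Analytic work has produced the multiplicity distribution [9,10] and correlations in ensembles reweighted by a chosen bias [11]. Altinoluk *et al.* computed the inclusive correlation of $v_2$ with $N$, noting that a projector onto fixed multiplicity had not been constructed [12]. To our knowledge, no bound on the energy dependence of the selected ensemble has been given.

We will prove such a bound, Eqs. (5)–(7) below. It applies to correlations of any number of particles and does not expand the final state in the color sources. The DTV argument is the limit in which the bound vanishes. We will then construct the projector for the Bose enhancement graphs, Eq. (14), and work out their azimuthal structure.

Before turning to the derivation, we specify the ensemble. The local saturation scales of the two protons are

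$$\ln Q^2_{A,B}(\mathbf x)=u_{A,B}+\ln T(\mathbf x\mp\mathbf b/2),$$

where $T$ is the proton profile and the impact parameter has weight $d^2b$. We take $u_A$ and $u_B$ to be independent Gaussians of fixed width $\sigma_Q$. The value $\sigma_Q\approx0.5$, with little energy dependence, describes multiplicity data [6]. Define

$$U=\tfrac{\gamma}{2}(u_A+u_B)+\text{const},\qquad \delta=\tfrac12(u_A-u_B),\qquad w=(\delta,\mathbf b),$$

where $\gamma$ is the power of $Q_S^2$ with which the mean multiplicity scales. Then $U$ is independent of $w$. Its density $\varphi(U-m)$ is Gaussian, with mean $m$ and variance $\sigma^2=\gamma^2\sigma_Q^2/2$. We make three assumptions.

**(A)** At given $(U,w)$, the distribution of final states in the detector does not depend on $\sqrt s$. Small-$x$ evolution only shifts $m$, with $dm/d\ln\sqrt s=\gamma\lambda$ if $Q_S^2\propto x^{-\lambda}$. This is the geometric scaling on which the DTV argument also rests.

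**(B)** The mean multiplicity at given $(U,w)$ is $\bar N=e^{\ell}$, with $\ell=U-g(w)$. The function $g$ is convex and even, and $g(0)=0$.

**(C)** At given $(U,w)$, $N$ is Poisson distributed with mean $\bar NG$. The color charge factor $G$ is independent of $(U,w)$ and has unit mean, and $\ln G$ has a log-concave density. A gamma distributed $G$ of shape $k$ gives the negative binomial distribution (NBD) of the glasma [9,10]. We relax (C) below.

Assumption (B) follows for smooth protons from Prékopa's theorem, which states that marginals of log-concave functions are log-concave [13]. Let $T$ be log-concave, for example Gaussian, and write

$$\bar N=\int d^2x\,\exp F(\ln Q_A^2,\ln Q_B^2).$$

Suppose that $F$ is symmetric, concave and nondecreasing in each argument, and that $F(a+c,a'+c)=F(a,a')+\gamma c$. Both the dilute form $e^F\propto(Q_A^2Q_B^2)^{\gamma/2}$ and the saturated form $e^F\propto Q_{\min}^2[1+\frac12\ln(Q_{\max}^2/Q_{\min}^2)]$ [14] qualify. The integrand is then $e^U$ times a log-concave function of $(\mathbf x,w)$, so $g$ is convex. Exchanging the protons shows that $g$ is even, and hence that $g\ge0$.

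Let $L_N(\ell)$ be the probability of $N$ tracks at given $(U,w)$. The cross section for $N\geq1$ tracks is

$$\Sigma_N=\int dU\,d^3w\;\varphi(U-m)\,\pi(w)\,L_N\big(U-g(w)\big),\tag{1}$$

where $\pi(w)$ is the Gaussian weight of $\delta$. The normalized integrand defines the selected ensemble $\langle\cdot\rangle_N$, as in Bayesian reconstructions of centrality [15].

For any event observable $O$, let $y(U,w)$ be its mean at given $N$, $U$ and $w$. By (A), only $\varphi$ depends on the energy. Differentiating gives

$$\frac{\partial\langle O\rangle_N}{\partial m}=\frac{{\rm Cov}_N(y,U)}{\sigma^2},\qquad 
\left|\frac{\partial\langle O\rangle_N}{\partial m}\right|\le\frac{\sqrt{V\,{\rm Var}_N\,y}}{\sigma^2},\qquad V\equiv{\rm Var}_NU .\tag{2}$$

Di-jets, multiple scattering and hadronization are all contained in $y$.

Equation (2) also covers the integrated near side yield with zero yield at minimum, $Y_{\rm int}=\int_0^{\phi_0}d\phi\,[Y(\phi)-Y(\phi_0)]$. At a nondegenerate minimum $\phi_0$, both the integrand and $Y'$ vanish. One may therefore hold $\phi_0$ fixed when differentiating, which leaves a linear observable.

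The large parameter in our analysis is the growth rate of the selected cross section,

$$t\equiv t_N=\frac{\partial\ln\Sigma_N}{\partial m}=\frac{\bar U-m}{\sigma^2}=N-(N+1)\frac{\Sigma_{N+1}}{\Sigma_N},\tag{3}$$

where $\bar U=\langle U\rangle_N$. The last form follows by integrating by parts in Eq. (1) and using the Poisson identity $L_N'=NL_N-(N+1)L_{N+1}$. It is a version of Robbins' formula [16]. Thus $t$ can be measured at a single energy, and it is essentially the logarithmic steepness of the multiplicity distribution.

Differentiating the last two forms in Eq. (3) once more, and using $\partial_m\bar U=V/\sigma^2$, we obtain

$$V=\sigma^2-\sigma^4\,(N-t_N)\,(t_{N+1}-t_N).\tag{4}$$

Given $\sigma$, the multiplicity distribution therefore fixes $V$. Equations (2)–(4) do not use convexity or log-concavity.

Our main result is that a steep multiplicity distribution forces $V$ to be small. **Under (A)–(C), whenever $t>0$,**

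$$\boxed{\;V\le r^2+\frac{4}{t^2}\;}\qquad \langle g\rangle_N\le\frac3t,\qquad \langle g^2\rangle_N\le\frac{12}{t^2}.\tag{5}$$

Here $r^2=\langle{\rm Var}(U|N,w)\rangle_N$ is the variance left when the geometry is known. For the NBD,

$${\rm Var}(U|N,w)\le\left(\frac1{\sigma^2}+\frac1{R}\right)^{-1},\qquad R=\frac1{k+\tau-1}+\frac1{N-\tau-1},\tag{6}$$

with $R=\infty$ unless both denominators are positive. The quantity $\tau(w)$ is the growth rate (3) at fixed $w$. Its mean is $t$ and its standard deviation is at most $2/(\sigma^2t)$.

By Chebyshev's inequality, $\tau$ may be replaced by $t$ when $t\to\infty$ and $t/N\to0$ at fixed $\sigma$. The bound then becomes $1/(k+t)+1/N+4/t^2$. The three terms come from color charges, counting statistics and geometry, and none depends on the proton profile.

To see what this implies for the ridge, let $y_0=y(\bar U,0)$ be the yield in central, symmetric collisions with $N$ tracks. Suppose that $|y-y_0|\le A|U-\bar U|+A'g$ for some constants $A$ and $A'$. Equations (2) and (5) then give

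$$|Y_{\rm int}-y_0|\le A\sqrt V+\frac{3A'}{t},\qquad
\left|\frac{\partial Y_{\rm int}}{\partial\ln\sqrt s}\right|\le\frac{\gamma\lambda}{\sigma^2}\left(AV+\frac{A'\sqrt{12V}}{t}\right).\tag{7}$$

The single scale description is thus accurate to first order in $r$ and $1/t$, while energy independence holds to second order.

We now prove Eq. (5), beginning with the distribution of $g$ before any selection. Along a ray $w=\varrho\,\hat n$, the function $g$ is convex and vanishes at the origin. Where $g>0$, its inverse $\varrho(g)$ is therefore positive and concave. The weight along the ray is

$$\varrho^2\,\pi\,d\varrho=g^2\Big[(\varrho/g)^2\,\varrho'(g)\,\pi\Big]\,dg ,$$

and each factor in brackets is nonincreasing in $g$. After integration over directions, $g$ has weight $g^2q(g)\,dg$ with $q$ nonincreasing. There may also be a point mass at $g=0$, which only strengthens Eq. (9) below.

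The selection multiplies this weight by

$$e^{-\Psi(g)}=\int dU\,\varphi(U-m)\,L_N(U-g),$$

which depends on $m$ and $g$ only through $m-g$. Hence

$$\tau=\Psi'=\frac{\langle U\rangle_{N,g}-m}{\sigma^2},\qquad \Psi''=\frac1{\sigma^2}-\frac{{\rm Var}(U|N,g)}{\sigma^4},\qquad\langle\Psi'\rangle_N=t.\tag{8}$$

A Poisson probability is log-concave in the logarithm of its mean. By (C) and Prékopa's theorem, $L_N$ is log-concave, and so is $e^{-\Psi}$. Together with Eq. (8), this gives $0\le\sigma^2\Psi''\le1$.

For every $a>0$ and $j\ge0$ we have $\int_0^a dg\,(g^{j+3}e^{-\Psi})'\ge0$. A nonincreasing $q$ is a positive superposition of step functions $\theta(a-g)$, so

$$\langle g^{j+1}\Psi'\rangle_N\le(j+3)\,\langle g^j\rangle_N.\tag{9}$$

Both $g^{j+1}$ and $\Psi'$ are nondecreasing in $g$, so their covariance is nonnegative. The left side of Eq. (9) is therefore at least $t\langle g^{j+1}\rangle_N$. Taking $j=0$ and $j=1$ gives

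$$\langle g\rangle_N\le \frac3t,\qquad \langle g^2\rangle_N\le\frac{4\langle g\rangle_N}{t}\le\frac{12}{t^2},\qquad 
{\rm Var}_N\,g\le\frac{4\langle g\rangle_N}{t}-\langle g\rangle_N^2\le\frac4{t^2}.$$

Finally, the law of total variance and Eq. (8) give $V=r^2+{\rm Var}_N(\sigma^2\Psi')$. The slope of $\sigma^2\Psi'(g)$ lies between 0 and 1, so the last term is at most ${\rm Var}_N\,g$. This proves Eq. (5) and the stated bound on the spread of $\tau$.

To prove Eq. (6), fix $w$ and set $x=\bar N/k$ and $S=(U-m)/\sigma^2$, so that $\langle S\rangle=\tau$. The density of $U$ is $e^{-W}\propto\varphi\,x^N(1+x)^{-N-k}$, and

$$W''=\frac1{\sigma^2}+\frac1X,\qquad X=\frac{(1+x)+(1+1/x)}{N+k}.$$

The Brascamp–Lieb inequality [17] states that ${\rm Var}\,U\le\langle1/W''\rangle$ when $W''>0$. Since $1/W''$ is concave and increasing in $X$, it suffices to show that $\langle X\rangle\le R$.

Integration by parts gives $\langle hW'\rangle=\langle h'\rangle$. Choosing $h=1+x$ and $h=1+1/x$ yields

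$$(k-1)\langle x\rangle+\langle Sx\rangle=N-\tau,\qquad (N-1)\langle 1/x\rangle-\langle S/x\rangle=k+\tau .$$

Because $S$ and $x$ both increase with $U$, we have $\langle Sx\rangle\ge\tau\langle x\rangle$ and $\langle S/x\rangle\le\tau\langle1/x\rangle$. It follows that

$$\langle1+x\rangle\le\frac{N+k-1}{k+\tau-1},\qquad\langle1+1/x\rangle\le\frac{N+k-1}{N-\tau-1}.$$

Adding these gives $\langle X\rangle\le R$, which completes the proof.

None of the three terms in the bound can be removed. Consider dilute Gaussian protons with an NBD. Then $g\propto b^2$, so $g$ has a flat weight. Let $\sigma\to\infty$ at fixed $0<t<N$, so that $\varphi\propto e^{-tU}$. With $\Lambda=\bar NG$, we have $U=\ln\Lambda-\ln G+g$, and the selected ensemble factorizes. The variables $\Lambda$ and $G$ are gamma distributed with shapes $N-t$ and $k+t$, and $g$ is exponential with mean $1/t$. Therefore

$$V\to\psi'(k+t)+\psi'(N-t)+\frac1{t^2},\tag{10}$$

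where $\psi'(z)\simeq1/z$ is the trigamma function. At large $t$, only the coefficient 4 in Eq. (5) is open to improvement. Moreover, $V>0$ at finite $\sigma$, so by Eq. (2) exact energy independence fails in general.

Assumption (C) keeps $k$ fixed, as expected for a dilute proton [10], whereas Ref. [9] finds $k\propto Q_S^2S_\perp$, with $S_\perp$ the overlap area. A weaker bound holds for an *arbitrary* $L_N(\ell)$, including an NBD with $k\propto\bar N$. Let $r_\ell^2={\rm Var}_N\,\ell$ and $t=(\bar U-m)/\sigma^2>0$. Then every observable with $0\le O\le1$ obeys

$$\left|\frac{\partial\langle O\rangle_N}{\partial m}\right|\le\frac1{\sigma^2}\left(\frac{r_\ell}{2}+\frac3t\right).\tag{11}$$

Indeed, by Eq. (2) the left side is at most $\langle(U-\bar U)_+\rangle_N/\sigma^2$. Fix $\ell$ and put $z=U-\max(\ell,\bar U)$. For $z>0$, the density of $z$ is proportional to

$$z^2e^{-tz}\,\big[(g/z)^2\,q(g)\,\varphi(U-m)\,e^{tz}\big].$$

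The bracket is nonincreasing, because $g-z$ is a nonnegative constant and $U>\bar U$. Hence $\langle z_+\rangle\le3/t$. Also, $(U-\bar U)_+\le z_++(\ell-\bar U)_+$. Since $\bar U\ge\langle\ell\rangle_N$, the mean of the last term is at most $r_\ell/2$, which gives Eq. (11).

Published data allow a rough estimate of these quantities. At 13 TeV, CMS quotes event fractions of $3.3\times10^{-4}$ for $105\le N\le134$ and $1.4\times10^{-5}$ for $N\ge135$ [3]. An exponential interpolation gives $\Sigma_{N+1}/\Sigma_N\approx0.90$, and so $t\approx11$ at $N=120$.

For illustration, take $\gamma=1$, $\sigma_Q=0.5$, $\lambda=0.25$, $k=10$ and $\tau\approx t$. Equations (5) and (6) then give $V\lesssim0.07$. Between 7 and 13 TeV, $m$ changes by about $0.15$, so the typical $Q_S^2$ of the selected events changes by at most about 9%. The guaranteed suppression, $V/\sigma^2\lesssim0.6$, is modest at these multiplicities. The short lever arm in energy also helps the two data sets agree. Finer multiplicity bins would determine $V$ directly through Eq. (4).

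We consider next the dependence on multiplicity, which is tied to the dependence on energy. For classical fields, the tracks in a given configuration form a Poisson process. Suppose that its total intensity is proportional to $e^U$ in each configuration. Let $o$ be any pair correlation of the normalized intensity, such as $v_2^2$, and let $O_N=\langle o\rangle_N$. Integrating by parts as in Eq. (3) gives

$$\partial_m(\Sigma_NO_N)=N\Sigma_NO_N-(N+1)\Sigma_{N+1}O_{N+1}+\Sigma_N\langle\partial_Uo\rangle_N ,$$

where $\partial_U$ acts at fixed geometry and fixed normalized color charges. Using Eq. (3), we obtain the sum rule

$$\frac{\partial O_N}{\partial m}+(N-t_N)\,(O_{N+1}-O_N)=\langle\partial_Uo\rangle_N.\tag{12}$$

A yield per particle that is linear in $N$ corresponds to $O_{N+1}=O_N$. Tuning $Q_S$ assigns the whole right side of Eq. (12) to nonlinear growth. A real selection divides it between nonlinear growth and energy dependence, but cannot remove both. If $Q_S$ only normalizes the sources, the right side vanishes for the full set of glasma graphs. Energy independence and linear growth are then equivalent.

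The color average at fixed $N$ can be done in closed form for the Bose enhancement graphs of proton $A$. This class contains the near side graph displayed by DTV, and it is the class resummed in Ref. [10]. We fix $(U,w)$, assume boost invariance within the acceptance, and identify gluons with tracks. In terms of the unintegrated gluon distributions $\Phi_{A,B}$, define

$$d\nu=\frac{\zeta(N_c^2-1)S_\perp}{2}\frac{d^2\kappa}{(2\pi)^2},\qquad 
h_{\boldsymbol\kappa}(\mathbf p)=\frac{8\alpha_S\,\Phi_A(\boldsymbol\kappa)\,[\Phi_B(\mathbf p-\boldsymbol\kappa)+\Phi_B(\mathbf p+\boldsymbol\kappa)]}{(2\pi)^4\,\zeta\,(N_c^2-1)\,C_F\,\mathbf p^2}.$$

The measure $\nu$ counts the Gaussian color modes of proton $A$, and $\zeta$ is the nonperturbative constant of Ref. [4]. With these definitions, $\int d\nu\,h_{\boldsymbol\kappa}$ is the $k_T$-factorized spectrum. Likewise, $\int d\nu\,h_{\boldsymbol\kappa}(\mathbf p)h_{\boldsymbol\kappa}(\mathbf q)$ is Eq. (1) of Ref. [4] plus its mirror image under $\mathbf q\to-\mathbf q$.

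Let $\epsilon(\kappa)$ be the integral of $h_{\boldsymbol\kappa}$ over the acceptance. Put $f_{\boldsymbol\kappa}=h_{\boldsymbol\kappa}/\epsilon$ and $\omega=\epsilon/(1+\epsilon)$. The mode intensities $dI$ are independent gamma variables of shape $d\nu$, and the tracks are Poisson distributed with intensity $\int dI\,h_{\boldsymbol\kappa}$. Averaging over $dI$ gives the momentum dependent form of the generating function of Refs. [9,10],

$$\ln\Big\langle\prod_iz(\mathbf p_i)\Big\rangle=-\int d\nu\,\ln\big[1+\epsilon-\epsilon f_{\boldsymbol\kappa}[z]\big]={\rm const}+\sum_{j\ge1}\frac1j\int d\nu\,\omega^jf_{\boldsymbol\kappa}[z]^j,\tag{13}$$

where $f_{\boldsymbol\kappa}[z]=\int f_{\boldsymbol\kappa}z$.

The last expression describes independent clusters. Clusters of $j$ tracks, each drawn from $f_{\boldsymbol\kappa}$, occur with Poisson weight $d\nu\,\omega^j/j$. The probability of $N$ tracks is proportional to $Z_N$, which obeys the recursion familiar from the canonical Bose gas [18],

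$$Z_0=1,\qquad NZ_N=\sum_{j=1}^NZ_{N-j}\int d\nu\,\omega^j .$$

At fixed $N$, the mean number of such clusters is $(d\nu\,\omega^j/j)\,Z_{N-j}/Z_N$, and each contains $j(j-1)$ ordered pairs. Because $\omega$ depends only on $|\boldsymbol\kappa|$, the selection leaves the cluster azimuths independent and uniform. Pairs from different clusters therefore drop out of every harmonic $n\ge1$. For trigger and associated tracks in the same $p_T$ window $\mathcal W$, we obtain

$$\Big\langle\sum_{i\ne i'}\cos n(\phi_i-\phi_{i'})\Big\rangle_{N,U,w}=\sum_{j=2}^N(j-1)\frac{Z_{N-j}}{Z_N}\int d\nu\,\omega^j\,\beta_n^2,\tag{14}$$

where $\beta_n(\kappa)=\int_{\mathcal W}f_{\boldsymbol\kappa}\cos n(\phi-\phi_{\boldsymbol\kappa})$. A rapidity gap only multiplies this by a constant.

Equation (14) holds for every $N$ and for arbitrary isotropic gluon distributions. Averaging it with the weight in Eq. (1) includes the remaining fluctuations. The odd harmonics vanish, and the even ones are manifestly nonnegative. DTV observed this positivity in the kinematics they studied, and Eq. (14) proves it for this class of graphs.

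The NBD arises when $\epsilon$ is constant on a band of modes of total measure $k$ and vanishes elsewhere. The total intensity $I$ in the band is then a gamma variable of shape $k$. It is independent of the normalized intensities $dI/I$, which form a Dirichlet process [19]. The number of tracks depends only on $I$, and their momenta depend only on $dI/I$. *All normalized multiparticle correlations are therefore exactly independent of $N$ and of $\epsilon$.* This gives a precise condition under which the scaling argued in Ref. [8] survives the selection.

To evaluate these correlations, write the anisotropy as $v_n=\mathcal V/I$, with $\mathcal V=\int dI\,\beta_ne^{in\phi_{\boldsymbol\kappa}}$. Independence gives

$$\langle|v_n|^{2j}\rangle=\frac{\langle|\mathcal V|^{2j}\rangle}{(k)_{2j}},\qquad (k)_j=\frac{\Gamma(k+j)}{\Gamma(k)} .$$

The joint cumulant of $j$ factors $\mathcal V$ and $j$ factors $\mathcal V^*$ is $(2j-1)!\,k\,\overline{\beta_n^{2j}}$, where the bar denotes an average over the band. Cumulants with unequal numbers of the two factors vanish. In particular, $\langle|v_n|^2\rangle=\overline{\beta_n^2}/(k+1)$. The mean number of triggers is $N\overline{\beta_0}$, so

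$$\frac{\langle\sum_{i\ne i'}\cos n(\phi_i-\phi_{i'})\rangle}{\langle N_{\rm trig}\rangle}=(N-1)\,\frac{\overline{\beta_n^2}}{(k+1)\,\overline{\beta_0}}.\tag{15}$$

If $Q_S$ and $b$ change only $\epsilon$, this linear law is exactly independent of energy, however $Q_S$ and $b$ are distributed. If they also change the $\beta_n$, Eqs. (2) and (5) bound the resulting energy dependence.

The same cumulants determine the four particle correlation. When $\mathcal W$ is the full acceptance,

$$c_n\{4\}=\langle|v_n|^4\rangle-2\langle|v_n|^2\rangle^2=\frac{6(k+1)\,\overline{\beta_n^4}-(8k+12)\,\big(\overline{\beta_n^2}\big)^2}{(k+1)^2(k+2)(k+3)}.\tag{16}$$

This is negative for every $k$ if $\overline{\beta_n^4}/(\overline{\beta_n^2})^2\le4/3$. The condition requires a peaked gluon distribution. A filled disc of modes with $\beta_2\propto\kappa^2$ has the ratio $9/5$ and does not satisfy it. Earlier glasma graph treatments found a positive cumulant [20], while a dilute-dense calculation found a negative one [21]. Equation (16) gives the exact criterion for the present class of graphs.

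For a narrow ring of modes, $|\beta_n|$ is a constant $\beta$, and the whole distribution can be found. We have

$$\langle e^{\xi\,{\rm Re}\,\mathcal V}\rangle=\exp\Big[-k\oint\frac{d\phi}{2\pi}\ln(1-\xi\beta\cos\phi)\Big]=\left(\frac{2}{1+\sqrt{1-\xi^2\beta^2}}\right)^{k}=\sum_{j\ge0}\frac{k\,\Gamma(k+2j)}{j!\,\Gamma(k+j+1)}\left(\frac{\xi\beta}{2}\right)^{2j}.$$

By rotational symmetry, the left side equals $\sum_j\langle|\mathcal V|^{2j}\rangle(\xi/2)^{2j}/(j!)^2$. Comparing coefficients gives $\langle|v_n|^{2j}\rangle=\beta^{2j}j!/(k+1)_j$. These are the moments of

$$P(|v_n|)=\frac{2k|v_n|}{\beta^2}\left(1-\frac{|v_n|^2}{\beta^2}\right)^{k-1},\qquad\text{for which}\qquad \frac{v_n\{4\}}{v_n\{2\}}=\left(\frac{2}{k+2}\right)^{1/4}.\tag{17}$$

Mathematically, this is the known law of a Dirichlet average over a circle [22]. It is also the power distribution that Yan and Ollitrault proposed for initial eccentricities, and which flow inherits through linear response [23]. Here it appears without any final state interaction, and its exponent is the NBD parameter. Equations (16) and (17) hold at given $(U,w)$. The remaining average adds $2\,{\rm Var}_N\,c_n\{2\}$ to the mean of Eq. (16), and this term vanishes when only $\epsilon$ fluctuates.

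Our results have definite limits. Geometric scaling is assumed, so violations from the evolution of the shape of $\Phi$, or of $\sigma_Q$, must be added separately. Fixed $p_T$ cuts and the running coupling make the power law in (B) approximate. Protons made of separated hot spots need not have a convex $g$, and for them Eq. (4) should be used in place of Eq. (5). Equations (13)–(17) omit the Bose enhancement of proton $B$, the Hanbury Brown–Twiss and interference graphs, and di-jets. They are not a complete prediction for the measured yield, and we have made no fit to data. The bounds (5)–(7) and (11) do not share these omissions.

In summary, the energy independence of the ridge survives the fluctuations that the single scale argument leaves out, with an accuracy set by the steepness of the multiplicity distribution. The proof never uses the mechanism that generates the anisotropy. Energy independence therefore tests the scaling of the initial state, and it cannot by itself distinguish glasma correlations from hydrodynamic response to that state. Measurements of $\Sigma_N$ and of the pair harmonics in narrow multiplicity bins, at widely separated energies, would test the bounds directly. Through Eq. (12), they would also determine how the anisotropy itself depends on $Q_S$.

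**References**

[1] CMS Collaboration, JHEP 09 (2010) 091, arXiv:1009.4122.

[2] ATLAS Collaboration, Phys. Rev. Lett. 116, 172301 (2016), arXiv:1509.04776.

[3] CMS Collaboration, Phys. Rev. Lett. 116, 172302 (2016), arXiv:1510.03068.

[4] K. Dusling, P. Tribedy and R. Venugopalan, Phys. Rev. D 93, 014034 (2016), arXiv:1509.04410.

[5] A. Dumitru *et al.*, Phys. Lett. B 697, 21 (2011); K. Dusling and R. Venugopalan, Phys. Rev. D 87, 094034 (2013).

[6] L. McLerran and P. Tribedy, Nucl. Phys. A 945, 216 (2016), arXiv:1508.03292.

[7] B. Schenke, S. Schlichting, P. Tribedy and R. Venugopalan, Phys. Rev. Lett. 117, 162301 (2016).

[8] M. Mace, V. V. Skokov, P. Tribedy and R. Venugopalan, arXiv:1807.00825.

[9] F. Gelis, T. Lappi and L. McLerran, Nucl. Phys. A 828, 149 (2009), arXiv:0905.3234.

[10] A. Kovner and V. V. Skokov, arXiv:1805.09296.

[11] A. Dumitru, G. Kapilevich and V. Skokov, arXiv:1802.06111; G. Kapilevich, arXiv:1911.05104.

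[12] T. Altinoluk, N. Armesto, A. Kovner, M. Lublinsky and V. V. Skokov, arXiv:2012.01810.

[13] A. Prékopa, Acta Sci. Math. (Szeged) 34, 335 (1973).

[14] D. Kharzeev and E. Levin, Phys. Lett. B 523, 79 (2001).

[15] R. Rogly, G. Giacalone and J.-Y. Ollitrault, arXiv:1804.03031.

[16] H. Robbins, Proc. Third Berkeley Symp. Math. Statist. Probab. 1, 157 (1956).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22, 366 (1976).

[18] S. Pratt, Phys. Lett. B 301, 159 (1993).

[19] T. S. Ferguson, Ann. Statist. 1, 209 (1973).

[20] A. Dumitru, L. McLerran and V. Skokov, Phys. Lett. B 743, 134 (2015); K. Dusling, M. Mace and R. Venugopalan, Phys. Rev. D 97, 016014 (2018).

[21] P. Agostini, T. Altinoluk and N. Armesto, arXiv:2103.08485.

[22] G. Letac and M. Piccioni, Bernoulli 24, 1 (2018).

[23] L. Yan and J.-Y. Ollitrault, Phys. Rev. Lett. 112, 082301 (2014).
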